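\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{clm}{Claim}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rel}{\mathrel{\varrho}}
\newcommand{\xr}{\boldsymbol{r}}
\newcommand{\skal}[1]{\langle #1\rangle}
\newcommand{\basis}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\euler}{\mathrm{e}}
\DeclareMathOperator{\Elim}{Elim}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ip}{ip}

\begin{document}

\title[]{Randomness in Semialgebraic Circuits is Worth a Factor of
  $ns\log b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine, up to constant factors, the worst-case cost of
  derandomizing circuits with $n$ real inputs and $s$ semialgebraic
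  gates of description complexity $b$. If such a probabilistic circuit
  approximates an arbitrary function with respect to a relation of
  description complexity $t$, then so does a majority vote of
  $O(n(s\log b+\log t))$ of its deterministic copies. This improves
  the main theorem of Jukna (2020), and we show that the new bound is
  optimal in all four parameters. Moreover, no other method of
  derandomization does better in general: over some bases,
  deterministic circuits need $\Omega(ns^2\log b)$ gates to simulate
  probabilistic circuits of size $s$.
\end{abstract}

\maketitle

\section{Introduction}

How many gates can a circuit save by using random inputs? A Boolean
circuit on $n$ variables can save at most a factor $O(n)$, as shown by
Adleman~\cite{adleman} and by Bennett and Gill~\cite{bennett} using a
union bound over all inputs. The circuits that model dynamic
programming (DP) algorithms have \emph{real} inputs, so the union
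bound is not available. Jukna~\cite{jukna} proved that they can still
be derandomized, provided that their gates are semialgebraic.

We work in his model. A set is $b$-\emph{semialgebraic} if membership
in it is determined by the signs of at most $b$ polynomials of degree
at most $b$. A function is $b$-semialgebraic if its graph is, and a
circuit is $b$-semialgebraic if each of its gates is. The operations
$+,-,\times,\div,\min,\max$ and if-then-else all have $b=O(1)$. The
\emph{size} of a circuit is the number of its gates; the fanin is not
restricted.

A \emph{probabilistic} circuit $F(x,\xr)$ has additional random inputs
$\xr$ with an arbitrary distribution. Fixing their values gives a
\emph{deterministic copy} of $F$. Let $\varrho$ be a binary relation
on $\RR$; we read $y\rel a$ as ``$y$ is close to $a$.'' The circuit
$\varrho$-\emph{approximates} a function $f$ if
$\Pr\{F(x,\xr)\rel f(x)\}\geq 2/3$ for every $x$ in the domain of $f$.
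It \emph{computes} $f$ if $\varrho$ is the equality. We say that a
\emph{majority} of the copies $F(x,r_1),\dots,F(x,r_m)$
$\varrho$-approximates $f$ if, for every such $x$, more than $m/2$ of
their values are close to $f(x)$. Every majority $\varrho$-vote of
these copies, in the sense of~\cite{jukna}, is then close to $f(x)$.

The main result of~\cite{jukna} is that
\begin{equation}\label{eq:old}
  m=O(n^2s\log K),\qquad K=bs+t_f+t,
\end{equation}
copies suffice when $F$ is $b$-semialgebraic of size $s$, the relation
is $t$-semialgebraic, and $f$ is a $t_f$-semialgebraic function of $n$
variables. No lower bounds are given there. This leaves the following
question.
\begin{itemize}
\item \emph{What is the true cost of derandomization, in copies and in
    gates?}
\end{itemize}
We answer both parts up to constant factors. Throughout, $b\geq 2$ and
$t\geq 1$, and $\log$ is to the base two.

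\subsubsection*{Derandomization with fewer copies}
A relation is \emph{contiguous} if each set $\{y\colon y\rel a\}$ is
an interval. Equality, additive approximation and multiplicative
approximation are examples.

\begin{thm}[Main result]\label{thm:upper}
  Let $f$ be an arbitrary real-valued function on a subset of $\RR^n$
  which is $\varrho$-approximated by a probabilistic $b$-semialgebraic
  circuit of size $s$. If $\varrho$ is $t$-semialgebraic, then $f$ is
  $\varrho$-approximated by a majority of
  \[
    m=O\big(n(s\log b+\log t)\big)
  \]
  deterministic copies of this circuit. If $\varrho$ is contiguous,
  semialgebraic or not, then $m=O(ns\log b)$ copies suffice.
\end{thm}

In comparison with \eqref{eq:old}, the factor $n^2$ becomes $n$, the
factor $\log s$ disappears, $\log t$ is no longer multiplied by $s$,
and nothing is assumed about $f$. For DP algorithms, this gives
deterministic circuits of size $O(ns^2)$, whichever optimization
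problem is being approximated (Corollary~\ref{cor:dp}).

\subsubsection*{Optimality of the number of copies}
Both terms in Theorem~\ref{thm:upper} are necessary.

\begin{thm}\label{thm:copies}
  For every $n\geq 1$ the following holds, with $n$ independent
  standard Gaussians as random inputs.
  \begin{enumerate}
  \item[(i)] For all $b\geq 4$ and $s\geq 6$, some probabilistic
    $b$-semialgebraic circuit of size $s$ computes a function
    $f:\RR^n\to\{0,1\}$, but any $m<\frac1{16}ns\log b$ of its copies
    are all wrong on a common input.
  \item[(ii)] For all $t\geq 300$, there is a $t$-semialgebraic
    relation $\varrho$ and a probabilistic $4$-semialgebraic circuit
    of size $1$ which $\varrho$-approximates the zero function on
    $\RR^n$, but for any $m<\frac18 n\log t$ of its copies there is an
    input on which none of them is close to $0$.
  \end{enumerate}
\end{thm}

\subsubsection*{Optimality of the circuit size}
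Theorem~\ref{thm:copies} only limits one method of derandomization.
The next two theorems apply to \emph{all} deterministic circuits. In
both of them, $C$ is a sufficiently large absolute constant, and the
random inputs are independent.

\begin{thm}\label{thm:size}
  Let $n\geq 3$, $b\geq 9$ and $s\geq Cn$. There is a finite basis
  $\basis$ of $b$-semialgebraic gates and a function
  $f:\RR^n\to\{0,1\}$ with a probabilistic circuit of size at most $s$
  over $\basis$, such that the minimum size of a deterministic circuit
  for $f$ over $\basis$, with arbitrary real scalars, is
  $\Theta(ns^2\log b)$.
\end{thm}

This basis depends on $s$ and $b$. But a polynomial gap already occurs
for two standard DP operations: addition, and ``if $x<y$ then $u$ else
$v$.''

\begin{thm}\label{thm:fixed}
  Fix any finite basis $\basis'$ of semialgebraic gates. For
  $n\geq 3$ and $s\geq Cn$, there is a function $f:\RR^n\to\{0,1\}$
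  computed by a probabilistic $(+,\mathrm{if})$ circuit of size at
  most $s$, whose scalars and random inputs are integers in
  $[-2^s,2^s]$, such that every deterministic circuit for $f$ over
  $\basis'$ has size
  \begin{enumerate}
  \item[(i)] $\Omega(ns^2)$, if its scalars are integers in
    $[-2^s,2^s]$;
  \item[(ii)] $\Omega(\sqrt{n}\,s^{3/2})$, if its scalars are
    arbitrary real numbers.
  \end{enumerate}
  The hidden constants depend only on $\basis'$.
\end{thm}

\begin{rem}[What remains open]
  For a fixed basis with arbitrary real scalars, we do not close the
  gap between $\sqrt n\,s^{3/2}$ and $ns^2$. Also, the distributions
  of the random inputs in Theorems~\ref{thm:size} and~\ref{thm:fixed}
  depend on $f$, as the model of~\cite{jukna} permits. These two
  theorems say nothing about circuits that may only toss fair coins.
\end{rem}

\subsubsection*{Organization}
Section~\ref{sec:related} compares these results with earlier work,
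and Section~\ref{sec:prelim} states the known facts we use.
Section~\ref{sec:route} splits the upper bound into three steps, which
are carried out in Sections~\ref{sec:step1}--\ref{sec:step3}.
Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper},
Theorem~\ref{thm:copies} in Section~\ref{sec:copies}, and
Theorems~\ref{thm:size} and~\ref{thm:fixed} in Section~\ref{sec:size}.

\section{Related work}\label{sec:related}

The use of uniform convergence~\cite{vapnik} to derandomize real
computations goes back to Cucker, Karpinski, Koiran, Lickteig and
Werther~\cite{cucker}. They treated arithmetic operations with sign
tests, for which Goldberg and Jerrum~\cite{goldberg} had bounded the
Vapnik--Chervonenkis (VC) dimension by $O(ns)$. So, for decision
problems over that basis, the upper bound of Theorem~\ref{thm:upper}
is known. That argument needs the value of each gate to be piecewise a
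rational function of the input. To handle general gates,
Jukna~\cite{jukna} described the circuit by a formula with about $s$
existential quantifiers, and eliminated them. The extra factors in
\eqref{eq:old} come from this elimination. A similar square of the
number of parameters appears in the recent dimension bounds of Le,
Nguyen and Nguyen~\cite{le} and of Filmus et al.~\cite{filmus}.

The strongest general bound we know of is due to Nguyen and
Nguyen~\cite{nguyen}. They combine the block elimination
of~\cite{BPRbook} with a count of \emph{connected} sign cells;
connected components were also the tool of Karpinski and
Macintyre~\cite{karpinski}. For classes with $p$ parameters, defined
with one block of $k$ quantifiers and $M$ polynomials of degree $d$,
the pseudo-dimension bound of~\cite{nguyen} is $O(pk\log(2Md))$. That
paper is about hyper-parameter tuning, but applying its bound to
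Jukna's formula gives $m=O(ns\log K)$. Thus, the saving of one factor
$n$ should not be counted as new. We also count connected cells, but
we exploit the triangular structure of a circuit instead of treating
its gates as one block of quantifiers. This is what replaces
$s\log(bs+t)$ by the optimal $s\log b+\log t$. The dependence on $f$
is removed by treating the target value as one more variable. The
perturbation in Claim~\ref{clm:char} is a version of Canny's
generalized characteristic polynomial~\cite{canny}.

Lower bounds on the VC dimension and the pseudo-dimension are known in
related settings~\cite{goldberg,koiran,nguyen}. They do not imply
lower bounds on the number of copies, nor on the circuit size, and we
are not aware of earlier versions of
Theorems~\ref{thm:copies}--\ref{thm:fixed}. The ingredients of their
proofs are classical. Theorem~\ref{thm:copies} uses the pigeonhole
argument of Dirichlet and Blichfeldt. The other two use Shannon's
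counting argument, the storage of tables in the digits of scalars as
in Koiran and Sontag~\cite{koiran}, and the replacement of long keys
by short random fingerprints as in Carter et al.~\cite{carter}. Our
random inputs there act like the advice depending on coins of Trevisan
and Vadhan~\cite{trevisan}. A quadratic separation between such advice
and ordinary advice, relative to an oracle, is given by Ben
Daniel~\cite[Appendix~E]{bendaniel}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Circuits}
A circuit is a sequence of gates. Each gate applies a basis function
to input variables, real scalars and earlier gates, and the last gate
is the output. Basis functions are total; for partial ones, see
Remark~\ref{rem:partial}. The random inputs are distributed according
to a Borel probability measure on some $\RR^k$. By the
Tarski--Seidenberg theorem, projections of semialgebraic sets are
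semialgebraic. In particular, circuits with semialgebraic gates
compute semialgebraic functions.

\subsection{Number of cells}
Let $\cQ$ be a finite set of real polynomials in $N$ variables. A set
$V\subseteq\RR^N$ is $\cQ$-\emph{invariant} if every polynomial of
$\cQ$ has a constant sign ($-1$, $0$ or $+1$) on $V$. The \emph{cells}
of $\cQ$ are the maximal connected $\cQ$-invariant sets. They are
semialgebraic, and they partition $\RR^N$.

\begin{thm}[Basu, Pollack and Roy~\cite{BPRbetti}]\label{thm:cells}
  A set of at most $M$ polynomials of degree at most $d\geq1$ in $N$
  variables has at most $\sum_{j=0}^N\binom Mj4^jd(2d-1)^{N-1}$ cells.
  For $M\geq N$, this is at most $(8\euler Md/N)^N$.
\end{thm}

\subsection{Continuity of a single gate}
Let $\cP\subset\RR[w_1,\dots,w_l,y]$ be a set of at most $b$
polynomials of degree at most $b$. Its \emph{projection set}
$\Elim(\cP)\subset\RR[w_1,\dots,w_l]$ is formed from the truncations
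of these polynomials, viewed as polynomials in $y$. It consists of
their leading coefficients, and of the principal subresultant
coefficients of each truncation with its derivative and of each pair
of truncations. So it has $b^{O(1)}$ polynomials of degree $b^{O(1)}$,
regardless of $l$.

\begin{thm}[Collins~\cite{collins}; see {\cite[Theorem~5.16]{BPRbook}}]
  \label{thm:collins}
  If $V\subseteq\RR^l$ is connected, semialgebraic and
  $\Elim(\cP)$-invariant, then there are continuous functions
  $\xi_1<\dots<\xi_e$ on $V$, with $e\geq0$, such that each of their
  graphs, and each of the bands into which these graphs cut
  $V\times\RR$, is $\cP$-invariant.
\end{thm}

\begin{cor}\label{cor:gate}
  If the graph of $g:\RR^l\to\RR$ is determined by the signs of $\cP$,
  then the restriction of $g$ to any such set $V$ is continuous.
\end{cor}

Indeed, over $V$ the graph of $g$ is a union of bands and of graphs of
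the $\xi_j$. It has exactly one point above each point of $V$, so it
is the graph of a single $\xi_j$.

\subsection{Codes with small encoders}
The following result is only needed in Section~\ref{sec:size}.

\begin{thm}[Spielman~\cite{spielman}]\label{thm:code}
  There is an integer $c\geq1$ such that, for every $k\geq1$, some
  circuit of at most $ck$ fanin-$2$ XOR gates computes a linear map
  $\mathbb{F}_2^k\to\mathbb{F}_2^{k'}$, $1\leq k'\leq ck$, under which
  every nonzero vector is mapped to a vector with at least $k'/c$
  ones.
\end{thm}

Here the outputs are input variables or gates, and no constants are
used. Lengths $k$ missing from Spielman's family are obtained by
setting some inputs to zero, simplifying the circuit, and deleting the
outputs that have become constant.

\section{The route to the upper bound}\label{sec:route}

As in~\cite{jukna}, we use Boolean matrices
$M:\RR^N\times\RR^k\to\{0,1\}$ whose columns are the values of the
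random inputs. The \emph{growth function} $\Pi_M(m)$ is the largest
number of distinct $0$-$1$ patterns that the rows show in $m$ columns.
We never write down a quantifier-free formula for a column. We only
find a few polynomials on whose cells the column is constant.

\begin{description}
\item[Step 1] (Lemma~\ref{lem:sign}) For a polynomial $h$ in the
  inputs and the gate values, we find polynomials in the inputs alone
  such that $h$ keeps its sign on each of their cells on which it is
  continuous.
\item[Step 2] (Lemma~\ref{lem:growth}) Constant signs make the next
  gate continuous, by Corollary~\ref{cor:gate}. Alternating this with
  Step~1, we pass through the whole circuit, and bound the growth
  function by a number of cells.
\item[Step 3] (Lemma~\ref{lem:majority}) A small growth function
  yields a small majority. This step is standard.
\end{description}

\section{Step 1: Constant signs from continuity}\label{sec:step1}

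Fix a deterministic $b$-semialgebraic circuit with $s$ gates and
inputs $x\in\RR^N$. Introduce a variable $z_i$ for the $i$th gate, and
let $z(x)=(z_1(x),\dots,z_s(x))$ be the values of the gates on input
$x$. The $i$th gate has the form $z_i=g_i(w_i)$, where each entry of
the vector $w_i$ is a scalar, an input variable, or one of
$z_1,\dots,z_{i-1}$. We write $w_i(x)$ for the value of this vector on
input $x$. Let $\cP_i$ be a set of at most $b$ polynomials of degree
at most $b$ whose signs determine the graph of $g_i$.

\begin{lem}\label{lem:sign}
  For every $h\in\RR[x,z]$ of degree at most $d\geq1$, there is a set
  $\cQ_h\subset\RR[x]$ of $(b^sd)^{O(1)}$ polynomials of degree
  $(b^sd)^{O(1)}$ with the following property. If $V\subseteq\RR^N$ is
  connected and $\cQ_h$-invariant, and the restriction of
  $\eta(x)=h(x,z(x))$ to $V$ is continuous, then $\eta$ has a constant
  sign on $V$.
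\end{lem}

A \emph{candidate} for the $i$th gate is a polynomial
$(\partial/\partial z_i)^jp(w_i,z_i)\in\RR[x,z_1,\dots,z_i]$ with
$p\in\cP_i$ and $0\leq j<b$. A \emph{system} $\tau=(p_1,\dots,p_s)$
consists of one candidate for each gate. There are at most $b^{2s}$
systems. A vector $z^*\in\RR^s$ is a \emph{regular solution} of $\tau$
at $x$ if all $p_i(x,z^*)$ vanish and the matrix
$(\partial p_i/\partial z_j)$ is nonsingular at $(x,z^*)$.

\begin{clm}\label{clm:regular}
  For every $x$, the vector $z(x)$ is a regular solution of some
  system at $x$.
\end{clm}

\begin{proof}
  Consider the univariate polynomials $p(w_i(x),y)$ with $p\in\cP_i$.
  The number $z_i(x)$ is a root of one of them which is not
  identically zero. Otherwise, all their signs would be constant for
  $y$ near $z_i(x)$, and the graph of $g_i$ would contain a vertical
  segment. If this root has multiplicity $e\leq b$, then it is a
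  simple root of the $(e-1)$th derivative. Take the corresponding
  candidate as $p_i$. The Jacobian matrix of the resulting system is
  triangular, and its diagonal entries at $(x,z(x))$ are nonzero.
\end{proof}

Besides its regular solutions, a system may have infinitely many
others, so an ordinary resultant may vanish identically. A
perturbation avoids this.

\begin{clm}\label{clm:char}
  Let $E=(b+1)^s(d+bs)$. For every system $\tau$, there are
  polynomials $c_{jk}\in\RR[x]$, $0\leq j,k\leq E$, of degree at most
  $E$, one of which is the constant $1$, with the following property.
  Let $x\in\RR^N$, and let $J$ be the largest $j$ such that
  $c_{jk}(x)\neq0$ for some $k$. Then every regular solution $z^*$ of
  $\tau$ at $x$ satisfies
  \begin{equation}\label{eq:root}
    \sum_k c_{Jk}(x)\,h(x,z^*)^k=0.
  \end{equation}
\end{clm}

\begin{proof}
  Take a new variable $\lambda$, and consider the equations
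  \begin{equation}\label{eq:pert}
    z_i^{b+1}=\lambda\,p_i(x,z),\qquad i=1,\dots,s.
  \end{equation}
  Call a monomial in $z$ \emph{reduced} if all its exponents are at
  most $b$. There are $D=(b+1)^s$ reduced monomials. For each reduced
  monomial $\mu$, start with $h\mu$, and replace a factor $z_i^{b+1}$
  in some term by $\lambda p_i$ as long as this is possible. Since
  $\deg p_i\leq b$, the new terms have smaller degree in $z$, and no
  larger total degree in $(x,z,\lambda)$. So the process ends with an
  expression $\sum_\nu H_{\mu\nu}(x,\lambda)\,\nu$, where $\nu$ ranges
  over the reduced monomials and $\deg H_{\mu\nu}\leq d+bs$. This
  expression equals $h\mu$ on all solutions of \eqref{eq:pert}. Define
  the $c_{jk}$ by
  \[
    \chi(x,\lambda,T)=\det\big(T\cdot I-H(x,\lambda)\big)
    =\sum_{j,k}c_{jk}(x)\lambda^jT^k .
  \]
  Then $\deg\chi\leq E$ and $c_{0D}=1$. If $(x,z,\lambda)$ satisfies
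  \eqref{eq:pert}, then the vector $(\nu(z))_\nu$ is an eigenvector of
  $H(x,\lambda)$ with eigenvalue $h(x,z)$; it is nonzero because $1$
  is a reduced monomial. Hence $\chi(x,\lambda,h(x,z))=0$.

  Now fix $x$ and a regular solution $z^*$. By the implicit function
  theorem, the equations $p_i(x,z)=\epsilon z_i^{b+1}$ have, for all
  small $\epsilon>0$, a solution $z^\epsilon$ which tends to $z^*$ as
  $\epsilon\to0$. It satisfies \eqref{eq:pert} with
  $\lambda=1/\epsilon$. Thus
  $\epsilon^J\chi(x,1/\epsilon,h(x,z^\epsilon))=0$, and letting
  $\epsilon\to0$ gives \eqref{eq:root}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
  Let $\cQ_h$ consist of the polynomials $c_{jk}$ of all systems.
  These are at most $b^{2s}(E+1)^2$ polynomials of degree at most $E$.
  Since $b\geq2$, both numbers are $(b^sd)^{O(1)}$.

  Let $V$ be as in the lemma. For each system $\tau$, the index $J$ is
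  the same at all points of $V$, and so is the smallest $k_0$ with
  $c_{Jk_0}(x)\neq0$. Put
  \[
    \psi_\tau(x,T)=\sum_{k\geq k_0}c_{Jk}(x)T^{k-k_0}
    \qquad\text{and}\qquad \psi=\prod_\tau\psi_\tau .
  \]
  By Claims~\ref{clm:regular} and~\ref{clm:char}, every $x\in V$
  satisfies $\eta(x)=0$ or $\psi(x,\eta(x))=0$. No $x\in V$ satisfies
  both, because $\psi(x,0)\neq0$ on $V$. As $\eta$ is continuous,
  these two conditions partition $V$ into two relatively closed sets,
  and one of them must be empty. So $\eta$ vanishes either everywhere
  or nowhere on $V$. In the latter case its sign is constant, again
  because $V$ is connected.
\end{proof}

\section{Step 2: Growth functions from cells}\label{sec:step2}

\begin{lem}\label{lem:growth}
  There is an absolute constant $A$ with the following property. Let
  $F_1,\dots,F_m$ be deterministic $b$-semialgebraic circuits of size
  at most $s$ on $N$ variables, and let $R\subseteq\RR^{N+1}$ be
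  $t$-semialgebraic. Then, as $x$ ranges over $\RR^N$, the set
  $\{j\colon (x,F_j(x))\in R\}$ takes at most
  \[
    \Big(\big(1+\tfrac mN\big)(b^st)^A\Big)^N
  \]
  distinct values.
\end{lem}

\begin{proof}
  First consider one circuit $F$, with the notation of
  Section~\ref{sec:step1}. Let $\mathcal H\subset\RR[x,z]$ consist of
  the polynomials $p(w_i)$ with $p\in\Elim(\cP_i)$ and $1\leq i\leq s$,
  and of the polynomials $p(x,z_s)$, where $p$ ranges over the at most
  $t$ polynomials describing $R$. Let $\cQ$ be the union of the sets
  $\cQ_h$ over all $h\in\mathcal H$. The set $\mathcal H$ has at most
  $t+sb^{O(1)}$ polynomials of degree at most $t+b^{O(1)}$. So both
  the number and the degrees of the polynomials in $\cQ$ are at most
  some $\Delta=(b^st)^{O(1)}$.

  Let $V$ be connected, semialgebraic and $\cQ$-invariant. We show by
  induction on $i$ that $z_i(x)$ is continuous on $V$. Suppose that
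  this holds for all gates before the $i$th. Then $w_i(x)$ is
  continuous on $V$, and hence so is $p(w_i(x))$ for each
  $p\in\Elim(\cP_i)$. By Lemma~\ref{lem:sign}, these functions have
  constant signs on $V$. Thus the image $w_i(V)$ is connected,
  semialgebraic and $\Elim(\cP_i)$-invariant. By
  Corollary~\ref{cor:gate}, $g_i$ is continuous on this image, and so
  $z_i(x)=g_i(w_i(x))$ is continuous on $V$. This completes the
  induction. Lemma~\ref{lem:sign} now applies to the polynomials
  $p(x,z_s)$, and shows that $(x,F(x))\in R$ holds either for all or
  for no $x\in V$.

  Finally, take the union of the sets $\cQ$ of all $m$ circuits. It
  has at most $(m+N)\Delta$ polynomials of degree at most $\Delta$,
  and the set in the lemma is constant on each of its cells. By
  Theorem~\ref{thm:cells}, there are at most
  $(8\euler(1+m/N)\Delta^2)^N$ cells.
\end{proof}

\begin{rem}[Partial gates]\label{rem:partial}
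  Suppose that gates may be partial functions, and that meeting an
  undefined gate counts as an error. Give an undefined gate the value
  $0$, and add $z_i$ to the candidates for the $i$th gate. Over
  $w_i(V)$, the graph of $g_i$ is either empty or the graph of a
  single $\xi_j$. So the induction goes through, and each gate is
  defined everywhere or nowhere on $V$. Hence Lemma~\ref{lem:growth},
  and with it Theorem~\ref{thm:upper}, also holds for such circuits.
\end{rem}

\section{Step 3: Majorities from growth functions}\label{sec:step3}

The next lemma is the symmetrization argument of Vapnik and
Chervonenkis~\cite{vapnik}; it plays the same role in~\cite{jukna}. We
include the proof to make clear that no assumption on $f$ will be
needed. Given a distribution on the columns of $M$, call a row
$\theta$ \emph{heavy} if $\Pr\{M[\theta,\xr]=1\}\geq2/3$.

\begin{lem}\label{lem:majority}
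  Let $M:\RR^N\times\RR^k\to\{0,1\}$ be semialgebraic, and let
  $\Pi_M(2m)<\frac12\euler^{m/200}$. Then there is a sequence of $m$
  columns in which every heavy row has more than $m/2$ ones. These
  columns can be taken from any given Borel set $\Omega$ of
  probability $1$.
\end{lem}

\begin{proof}
  Let $Z$ be the set of pairs $(r,r')$ of sequences of $m$ columns
  such that some row has at most $m/2$ ones in $r$ and at least $3m/5$
  ones in $r'$. This set is semialgebraic, and hence Borel. Draw all
  $2m$ columns independently.

  Suppose that the lemma fails. Then, for every $r\in\Omega^m$, some
  heavy row has at most $m/2$ ones in $r$. By Hoeffding's inequality,
  this row has fewer than $3m/5$ ones in $r'$ with probability at most
  $\euler^{-2m/225}\leq\euler^{-m/200}<1/2$. So $\Pr(Z)\geq1/2$ by
  Fubini's theorem.

  On the other hand, the distribution does not change if we exchange
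  $r_j$ and $r'_j$ with probability $1/2$, independently for each $j$.
  Fix the $2m$ columns, and one of the at most $\Pi_M(2m)$ patterns in
  them. After the exchanges, the number of ones in $r'$ minus that in
  $r$ is a sum of $m$ independent terms in $[-1,1]$ with mean zero. It
  reaches $m/10$ with probability at most $\euler^{-m/200}$. Thus
  $\Pr(Z)\leq\Pi_M(2m)\euler^{-m/200}<1/2$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $\varrho$ be $t$-semialgebraic. Put $N=n+1$, and consider the
semialgebraic matrix with rows $(x,a)\in\RR^N$ defined by
\[
  M[(x,a),r]=1\quad\text{if and only if}\quad F(x,r)\rel a .
\]
This matrix does not involve $f$, but all rows $(x,f(x))$ are heavy.
View each copy of $F$ as a circuit on the $N$ variables $(x,a)$, and
apply Lemma~\ref{lem:growth} with $R=\{(x,a,y)\colon y\rel a\}$. For
$m=wN$, we obtain
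\[
  \ln\Pi_M(2m)\leq N\big(\ln(1+2w)+A\ln(b^st)\big).
\]
This is smaller than $m/200-\ln2$ when $w=\lceil A'\log(b^st)\rceil$
for a large enough absolute constant $A'$. So
Lemma~\ref{lem:majority} gives the desired $m=O(n(s\log b+\log t))$
copies.

Now let $\varrho$ be contiguous. For $a\in\RR^4$, let $I_a$ be the
interval with ends $a_1$ and $a_2$, where the signs of $a_3$ and $a_4$
specify whether the respective end is open, closed or removed to
infinity. Every interval has this form, and the set
$\{(a,y)\colon y\in I_a\}$ is $4$-semialgebraic. Put $N=n+4$, and let
$M[(x,a),r]=1$ if and only if $F(x,r)\in I_a$. For each $x$ in the
domain of $f$, there is an $a$ with $I_a=\{y\colon y\rel f(x)\}$, and
the row $(x,a)$ is heavy. The same calculation with $t=4$ gives
$m=O(ns\log b)$. \qed

\subsection{Consequence for dynamic programming}

\begin{cor}\label{cor:dp}
  Let a basis consist of $O(1)$-semialgebraic gates and contain $\min$
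  and $\max$, and let $\varrho$ be contiguous. If a function of $n$
  variables is $\varrho$-approximated by a probabilistic circuit of
  size $s\geq\log n$ over this basis, then it is
  $\varrho$-approximated by a deterministic circuit of size $O(ns^2)$
  over the same basis.
\end{cor}

\begin{proof}
  As in~\cite{jukna}, output the median of the $m=O(ns)$ copies. An
  interval containing more than half of the values contains their
  median, and the median can be computed with $O(m\log m)$ $\min$ and
  $\max$ gates~\cite{AKS}.
\end{proof}

For a minimization problem with a set $\mathcal A$ of feasible
solutions, the corresponding bound in~\cite{jukna} is
$O(n^2s^2\log(s+|\mathcal A|))$. For $0$-$1$ problems with
$2^{\Omega(n)}$ feasible solutions, Corollary~\ref{cor:dp} thus saves
a factor $\Omega(n^2)$.

\section{Proof of Theorem~\ref{thm:copies}}\label{sec:copies}

Let $\|y\|$ be the distance from $y\in\RR$ to the nearest integer, and
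$|x|$ the Euclidean norm of $x\in\RR^n$. For $Q\geq2$, consider the
shell $\Sigma_Q=\{x\in\RR^n\colon 1\leq|x|\leq Q\}$.

\begin{lem}\label{lem:shell}
  Let $\xr$ be a standard Gaussian vector in $\RR^n$.
  \begin{enumerate}
  \item[(a)] For every $x\in\Sigma_Q$, with probability at least $2/3$
    we have $|\skal{\xr,x}|\leq4Q$ and $\|\skal{\xr,x}\|>1/16$.
  \item[(b)] If $4m<n\log(Q/2)$, then for any $r_1,\dots,r_m\in\RR^n$
    there is an $x\in\Sigma_Q$ with $\|\skal{r_j,x}\|\leq1/16$ for all
    $j$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) The variable $\skal{\xr,x}$ is a centered Gaussian with standard
  deviation in $[1,Q]$. By Chebyshev's inequality, the first condition
  fails with probability at most $1/16$. The density $\varphi$ is
  unimodal and at most $1/2$. So
  $\sum_{i\in\mathbb Z}\varphi(y+i)\leq1+2\max\varphi\leq2$ for every
  $y$. Integrating over $|y|\leq1/16$, we see that the second
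  condition fails with probability at most $1/4$. Finally,
  $1/16+1/4<1/3$.

  (b) Cut $[0,1)$ into $16$ equal intervals. Classify the points $x$
  of a ball of radius $Q/2$ by the intervals containing the fractional
  parts of $\skal{r_1,x},\dots,\skal{r_m,x}$. Since $16^m<(Q/2)^n$,
  some class has larger volume than the unit ball. It therefore
  contains two points at distance more than $1$. Their difference is
  the desired point.
\end{proof}

\subsection{Exact computation}
Put $B=2(b-1)\geq b$, $\ell=s-3$ and $Q=B^\ell/4$. Let $f$ be the
characteristic function of $\Sigma_Q$. The first gate computes
$y_\ell=|\skal{r,x}|$. For $i=\ell-1,\dots,0$, the next gate computes
the distance $y_i$ from $y_{i+1}$ to the set
\[
  \{B^i,\,3B^i,\,5B^i,\dots,(B-1)B^i\}.
\]
The graph of such a gate is described by the $b$ polynomials $y_i$ and
$y_i^2-(y_{i+1}-\gamma)^2$, where $\gamma$ ranges over this set. One
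more gate computes the bit which is $1$ exactly when
$1/16<y_0<15/16$. The last gate outputs this bit if $x\in\Sigma_Q$,
and outputs $0$ otherwise. The first gate and the last two gates are
$4$-semialgebraic, and there are $s$ gates in total.

Each $y_i$ differs from $y_{i+1}$ or from $-y_{i+1}$ by an integer.
Hence $\|y_0\|=\|\skal{r,x}\|$ for all $r$ and $x$. Moreover,
$0\leq y_{i+1}\leq B^{i+1}$ implies $0\leq y_i\leq B^i$. So
$|\skal{r,x}|\leq4Q$ implies $y_0\in[0,1]$. By
Lemma~\ref{lem:shell}(a), the circuit computes $f$. On the point given
by Lemma~\ref{lem:shell}(b), all $m$ copies output $0$, while $f=1$.
Since $b\geq4$ and $s\geq6$, we have
$\log(Q/2)\geq(s-3)\log b-3\geq\frac14s\log b$. This proves~(i).

\subsection{Approximation}
Put $T=\lfloor(t-1)/2\rfloor$ and $Q=(T-1)/4$. Let $y\rel a$ mean that
$(y-a-i)^2<(7/16)^2$ for some integer $i$ with $|i|\leq T$. This
relation is $t$-semialgebraic and reflexive. The only gate of the
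circuit outputs $\skal{r,x}+1/2$ if $x\in\Sigma_Q$, and outputs $0$
otherwise.

Note that $\|y+1/2\|<7/16$ is equivalent to $\|y\|>1/16$, and that for
$|y|\leq4Q$ an integer nearest to $y+1/2$ has absolute value at most
$T$. By Lemma~\ref{lem:shell}(a), the circuit $\varrho$-approximates
the zero function. On the point given by Lemma~\ref{lem:shell}(b), no
copy is close to $0$. Since $Q/2\geq(t-4)/16\geq\sqrt t$ for
$t\geq300$, this proves~(ii). \qed

\section{Proofs of Theorems~\ref{thm:size} and~\ref{thm:fixed}}
\label{sec:size}

The hard function tests whether its input equals a specified entry of
a large table. A deterministic circuit must contain the whole table,
whose entries have about $ns\log b$ bits each. A probabilistic circuit
only needs to receive a constant number of random parity checks of
each entry.

\subsection{The functions and the basis}
Let $c$ be the constant of Theorem~\ref{thm:code}, let $q\geq2$ be a
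power of two, and let $\ell>2cn$ be even. Put
\[
  k=n-2,\qquad L=\ell\log q,\qquad W=q^\ell=2^L,\qquad U=W^3,
\]
\[
  I=\{1,\dots,\ell q\}\times\{1,\dots,L\},\qquad
  X=\{-\sqrt W,\dots,-2,-1\}^k .
\]
For a table $g:I\to X$, define $f_g:\RR^n\to\{0,1\}$ by letting
$f_g(u,v,x)=1$ exactly when $(u,v)\in I$ and $x=g(u,v)$. These
functions have distinct restrictions to $I\times X$, and their number
is
\begin{equation}\label{eq:number}
  |X|^{|I|}=2^{k\ell qL^2/2}.
\end{equation}

For nonnegative integers $y$ and $y'$, let $y\odot y'$ be the scalar
product modulo $2$ of their binary expansions. Let
$\cut(y)=\min(U,\max(0,y))$. The basis $\basis$ consists of the
following gates.
\begin{itemize}
\item The gate $\add(y,y')$ outputs $y+y'$ if both inputs are
  negative, and $0$ otherwise.
\item The gate $\ip(y,y')$ outputs $y\odot y'$ if
  $y,y'\in\{0,\dots,q-1\}$, and $0$ otherwise.
\item There is a \emph{switch} for each choice of integer
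  \emph{breakpoints} $c_1<\dots<c_q$ and integer \emph{shifts}
  $d_0,\dots,d_{2q}$ in $[-U,U]$. The breakpoints partition the line
  into $2q+1$ pieces, numbered $0,\dots,2q$: the points themselves and
  the open intervals that remain. On input $(y,u_0,\dots,u_{2q})$, the
  switch outputs $\cut(u_i+d_i)$, where $i$ is the piece containing
  $y$.
\end{itemize}
The graph of a switch with output $z$ is determined by the signs of
the $3q+3$ linear polynomials $y-c_i$, $z-u_i-d_i$, $z$ and $z-U$. The
gates $\add$ and $\ip$ need $4$ and $2q+2$ linear polynomials. So all
gates are $(3q+3)$-semialgebraic.

\subsection{Small probabilistic circuits}

\begin{lem}\label{lem:prob}
  Every $f_g$ is computed by a probabilistic circuit of size $O(\ell)$
  over $\basis$. Its random inputs are independent, and all its
  scalars and random inputs are integers in $[-U,U]$.
\end{lem}

\begin{proof}
  A Boolean operation, or a comparison with an integer in $[-U,U]$,
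  takes $O(1)$ switches. Each of the following tasks takes $O(\ell)$
  gates.

  \emph{Selection.} Given $y$ and $u_1,\dots,u_e$ with $e\leq\ell q$,
  and a fixed shift $d$, output $\cut(u_y+d)$ if $y\in\{1,\dots,e\}$,
  and $0$ otherwise. Use a chain of at most $\ell$ switches. Each of
  them handles $q$ possible values of $y$, and otherwise passes on the
  value of its predecessor (initially $0$).

  \emph{Expansion.} Given $y\in[0,q^e)$ with $e\leq3\ell$, compute the
  base-$q$ digits of $\lfloor y\rfloor$. For $i=e-1,\dots,0$, two
  switches with breakpoints $q^i,2q^i,\dots,q^{i+1}$ produce the next
  digit and the remainder of $y$ modulo $q^i$. The last remainder is
  zero exactly when $y$ is an integer.

  \emph{Parity.} Given the digits of integers $y,y'\in[0,W)$, compute
  $y\odot y'$. Use $\ell$ gates $\ip$, and add their values modulo
  $2$.

  Now replace each XOR gate in the circuit of Theorem~\ref{thm:code}
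  by $\add$. On vectors $x\in\RR^k$ with negative entries, the new
  circuit computes $Gx$, where $G$ is a nonnegative integer
  $k'\times k$ matrix with row sums between $1$ and $2^{ck}<\sqrt W$.
  Thus
  \begin{equation}\label{eq:range}
    W+(Gx)_j\in\{1,\dots,W-1\}\qquad\text{for all $x\in X$ and all $j$.}
  \end{equation}
  Modulo $2$, the matrix $G$ is the matrix of the code. So any set of
  more than $k'-k'/c$ of its rows has rank $k$ modulo $2$. Such a set
  contains an odd $k\times k$ minor, and has rank $k$ over $\RR$ as
  well. Hence, for distinct \emph{real} vectors $x$ and $x'$, the
  vectors $Gx$ and $Gx'$ differ in at least $k'/c$ positions.

  We use one random input $\xr_u$ for each $u=1,\dots,\ell q$,
  generated independently as follows. Choose $j\in\{1,\dots,k'\}$ and
  $\alpha\in\{0,\dots,W-1\}$ uniformly and independently, and put
  \[
    T=\sum_{v=1}^L2^{v-1}\Big(\alpha\odot\big(W+(G\,g(u,v))_j\big)\Big),
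    \qquad \xr_u=j+W\alpha+W^2T<U.
  \]
  On input $(u,v,x)$, the circuit performs the following test.
  \begin{enumerate}
  \item Check that $(u,v)\in I$ and that all entries of $x$ are
    negative.
  \item Select $\xr_u$ and expand it. This gives the digits of $T$ and
    $\alpha$, and gives $j$ as one of the remainders.
  \item Compute $Gx$, select $y=\cut(W+(Gx)_j)\in[0,W)$, expand it,
    and check that it is an integer.
  \item Select and expand $2^{v-1}$, and check that
    $\alpha\odot y=T\odot2^{v-1}$.
  \end{enumerate}
  The test accepts if all checks succeed. It uses $O(\ell+n)=O(\ell)$
  gates.

  If the first check fails, then $f_g(u,v,x)=0$ and the test is
  correct. Otherwise, let $y^*=W+(G\,g(u,v))_j$, so that
  $T\odot2^{v-1}=\alpha\odot y^*$. If $x=g(u,v)$, then $y=y^*$ and the
  test always accepts. Let $x\neq g(u,v)$. With probability at least
  $1/c$ over $j$, we have $W+(Gx)_j\neq y^*$, and then $y\neq y^*$ by
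  \eqref{eq:range}. In that case, either $y$ is not an integer, or
  $\alpha\odot y\neq\alpha\odot y^*$ holds for half of all $\alpha$.
  So the test rejects with probability at least $1/(2c)$. The AND of
  $3c$ independent tests errs with probability at most
  $\euler^{-3/2}<1/3$.
\end{proof}

\subsection{Counting deterministic circuits}
A real scalar can hold any amount of information. We show that the
gates of $\basis$ can use very little of it.

\begin{lem}\label{lem:count}
  For $S\leq U$, at most $2^{O(qLS)}$ of the functions $f_g$ have
  deterministic circuits of size at most $S$ over $\basis$ with
  arbitrary real scalars.
\end{lem}

\begin{proof}
  We only consider inputs from $I\times X$. There, the variables $u$
  and $v$ are positive, the variables $x_i$ are negative, and all
  switches and $\ip$ gates are nonnegative. An $\add$ gate is negative
  exactly when both its inputs are. By induction, each node is either
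  negative on all of $I\times X$ or nonnegative on all of it. A
  nonnegative $\add$ gate outputs $0$. A negative $\add$ gate outputs
  $\skal{a,x}+\gamma$, where $a$ is a vector of nonnegative integers,
  and the \emph{offset} $\gamma\leq0$ does not depend on the input.
  The gates, the wiring and the signs of the scalars determine which
  nodes are negative, and determine the vectors $a$.

  The integers in $[-2U,2U]$ partition the line into $8U+3$ points and
  open intervals. Call the piece containing a number its \emph{type}.
  The \emph{record} of a circuit lists its gates, its wiring, the
  types of its scalars and the types of its offsets.

  We claim that the record determines the type of the value of each
  node on each input from $I\times X$. We proceed along the circuit.
  At a negative $\add$ gate, a known nonpositive integer is added to
  $\gamma\leq0$, so the type of $\gamma$ determines that of the sum.
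  The value of an $\ip$ gate is determined by the types of its inputs.
  At a switch, the type of $y$ determines the piece $i$, and the type
  of $u_i$ determines that of $\cut(u_i+d_i)$, because $d_i$ is an
  integer with $|d_i|\leq U$. This proves the claim.

  Since $0$ and $1$ have different types, circuits for different
  functions $f_g$ have different records. For each gate, a record
  contains one of $U^{O(q)}$ operations, one of at most $n+S+8U+3$
  choices for each of at most $2q+1$ inputs, and at most one type of
  an offset. So there are $U^{O(qS)}=2^{O(qLS)}$ records.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
  Let $q$ be the largest power of two with $3q+3\leq b$. Then $q\geq2$
  and $\log q=\Theta(\log b)$. Choose an even $\ell=\Theta(s)$ for
  which the circuits of Lemma~\ref{lem:prob} have size at most $s$.
  The condition $\ell>2cn$ holds if $C$ is large enough.

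  Let $S$ be the largest deterministic circuit complexity of a
  function $f_g$ over $\basis$. If $S>U=2^{3L}$, then $S\geq n\ell L$,
  because $n\leq\ell\leq L$. Otherwise, \eqref{eq:number} and
  Lemma~\ref{lem:count} give $k\ell qL^2=O(qLS)$. In both cases,
  $S=\Omega(n\ell L)=\Omega(ns^2\log b)$.

  Conversely, by Theorem~\ref{thm:upper}, each $f_g$ is computed by a
  majority of $m=O(ns\log b)$ circuits of size at most $s$. Comparing
  their outputs with $1$ and taking the Boolean majority needs $O(m)$
  more switches. So $S=O(ns^2\log b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
  Take $q=2$, so that $L=\ell$. Each gate of $\basis$ can then be
  computed by $O(1)$ additions and if-then-else gates with integer
  scalars in $[-U,U]$. Choose an even $\ell=\Theta(s)$ with
  $2cn<\ell\leq s/3$ for which the resulting probabilistic circuits
  have size at most $s$. Then $U\leq2^s$. By \eqref{eq:number}, there
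  are $2^{k\ell^3}=2^{\Omega(ns^3)}$ functions $f_g$. In each of the
  two cases, we show that if circuits of size at most $S$ compute at
  least a third of these functions, then $S$ satisfies the stated
  bound. Some $f_g$ then satisfies both bounds.

  (i) We may assume that $S\leq2^s$. The basis $\basis'$ is finite,
  so its fanin is bounded, and there are $2^{O(sS)}$ circuits of size
  at most $S$ with the allowed scalars. Hence $S=\Omega(ns^2)$.

  (ii) Apart from the values of the scalars, there are
  $2^{O(S\log(S+n))}$ circuits of size at most $S$. Fix one of them,
  and regard its $N=O(S)$ scalars as variables. Substituting the
  points of $I\times X$ for the inputs, we obtain $m=2^{O(ns)}$
  circuits on these $N$ variables. By Lemma~\ref{lem:growth}, the set
  of those circuits that output $1$ takes at most $2^{O(S(ns+S))}$
  values as the scalars vary. Hence $S(ns+S)=\Omega(ns^3)$. Since
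  $n\leq s$, this gives
  $S=\Omega(\min\{s^2,\sqrt n\,s^{3/2}\})=\Omega(\sqrt n\,s^{3/2})$.
\end{proof}

\begin{rem}
  For $\basis'=\{+,\mathrm{if}\}$, the bound (i) is tight. Indeed, by
  the last sentence of Lemma~\ref{lem:majority}, the $O(ns)$ copies in
  Theorem~\ref{thm:upper} can be obtained by fixing the random inputs
  to integers in $[-2^s,2^s]$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{adleman} L.~Adleman, Two theorems on random polynomial time,
  \emph{Proc. 19th FOCS} (1978), 75--83.

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, Sorting in
  $c\log n$ parallel steps, \emph{Combinatorica} 3 (1983), 1--19.

\bibitem{BPRbetti} S.~Basu, R.~Pollack and M.-F.~Roy, On the Betti
  numbers of sign conditions, \emph{Proc. Amer. Math. Soc.} 133
  (2005), 965--974.

\bibitem{BPRbook} S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms
    in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

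\bibitem{bendaniel} S.~Ben Daniel, The Saks--Wigderson exponent for
  read-once threshold formulas, arXiv:2609.31053 (2026).

\bibitem{bennett} C.~H.~Bennett and J.~Gill, Relative to a random
  oracle $A$, $P^A\neq NP^A\neq\text{co-}NP^A$ with probability~1,
  \emph{SIAM J. Comput.} 10 (1981), 96--113.

\bibitem{canny} J.~Canny, Generalised characteristic polynomials,
  \emph{J. Symbolic Comput.} 9 (1990), 241--250.

\bibitem{carter} L.~Carter, R.~Floyd, J.~Gill, G.~Markowsky and
  M.~Wegman, Exact and approximate membership testers,
  \emph{Proc. 10th STOC} (1978), 59--65.

\bibitem{collins} G.~E.~Collins, Quantifier elimination for real
  closed fields by cylindrical algebraic decomposition, \emph{Lecture
    Notes in Comput. Sci.} 33 (1975), 134--183.

\bibitem{cucker} F.~Cucker, M.~Karpinski, P.~Koiran, T.~Lickteig and
  K.~Werther, On real Turing machines that toss coins,
  \emph{Proc. 27th STOC} (1995), 335--342.

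\bibitem{filmus} Y.~Filmus, S.~Moran, E.~Nesterova, N.~Rosenfeld and
  A.~Shlimovich, Strategic PAC learnability via geometric
  definability, arXiv:2605.13426 (2026).

\bibitem{goldberg} P.~Goldberg and M.~Jerrum, Bounding the
  Vapnik--Chervonenkis dimension of concept classes parameterized by
  real numbers, \emph{Machine Learning} 18 (1995), 131--148.

\bibitem{jukna} S.~Jukna, Coin flipping in dynamic programming is
  almost useless, arXiv:2012.12798 (2020).

\bibitem{karpinski} M.~Karpinski and A.~Macintyre, Polynomial bounds
  for VC dimension of sigmoidal and general Pfaffian neural networks,
  \emph{J. Comput. Syst. Sci.} 54 (1997), 169--176.

\bibitem{koiran} P.~Koiran and E.~D.~Sontag, Neural networks with
  quadratic VC dimension, \emph{J. Comput. Syst. Sci.} 54 (1997),
  190--198.

\bibitem{le} T.~Q.~Le, A.~T.~Nguyen and V.~A.~Nguyen, Provably
  data-driven multiple hyper-parameter tuning with structured loss
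  function, arXiv:2602.02406 (2026).

\bibitem{nguyen} A.~T.~Nguyen and V.~A.~Nguyen, Tight bounds for
  data-driven multiple hyper-parameter tuning with structured loss
  function, arXiv:2608.17343 (2026).

\bibitem{spielman} D.~A.~Spielman, Linear-time encodable and decodable
  error-correcting codes, \emph{IEEE Trans. Inform. Theory} 42 (1996),
  1723--1731.

\bibitem{trevisan} L.~Trevisan and S.~Vadhan, Pseudorandomness and
  average-case complexity via uniform reductions, \emph{Comput.
    Complexity} 16 (2007), 331--364.

\bibitem{vapnik} V.~N.~Vapnik and A.~Ya.~Chervonenkis, On the uniform
  convergence of relative frequencies of events to their
  probabilities, \emph{Theory Probab. Appl.} 16 (1971), 264--280.

\end{thebibliography}

\end{document}
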